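\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\crefname{fact}{Fact}{Facts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\spn}{span}

\title{Low-Degree Polynomials Extract at the Optimal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much min-entropy a low-degree polynomial over $\F_2$ needs in order to disperse from sumset sources. Alrabiah, Goodman, Mosheiff, and Ribeiro (RANDOM 2025) proved that a random degree $d$ polynomial is an $\eps$-extractor for $n$-bit sumset sources of min-entropy $O(d(n/\eps^2)^{1/\lfloor d/2\rfloor})$. They asked about the nearly quadratic gap to the lower bound $\Omega(dn^{1/(d-1)})$ of Cohen and Tal. We close this gap.
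\begin{enumerate}
\item \textbf{Low-degree polynomials extract at the optimal entropy.} For every $d\geq4$, a random degree $d$ polynomial is a sumset extractor for min-entropy $O(dn^{1/(d-1)})$, with error $n^{-\Omega(1)}$.
\item \textbf{Cubic polynomials disperse, and extract with low error.} A random cubic is a sumset disperser for the optimal min-entropy $O(\sqrt n)$. It is also a sumset extractor with error $2^{-\Omega(\sqrt n)}$ for min-entropy $n^{1-\Omega(1)}$.
\end{enumerate}
The main tool is a decomposition of an arbitrary source into pieces whose linear span survives conditioning on a random linear map. For the low-error result, we also prove an approximate duality theorem with a power saving.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the following question.
\begin{center}
\emph{On how large a sumset can a random degree $d$ polynomial $f:\F_2^n\to\F_2$ be biased?}
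\end{center}
Here $f$ is uniform among all polynomials of degree at most $d$, and its bias on the sumset of $A,B\subseteq\F_2^n$ is
\[
\bias_{A,B}(f):=\E_{a\in A,\,b\in B}\big[(-1)^{f(a+b)}\big].
\]
A fixed pair of large sets poses no difficulty. The challenge is that $A$ and $B$ may be chosen after $f$, and there are far more pairs of sets than there are polynomials.

\subsubsection*{Sumset extractors}

An \emph{$(n,k)$-sumset source} is the sum $\X+\Y$ of two independent random variables on $\F_2^n$, each of min-entropy at least $k$. This model, due to Chattopadhyay and Li \cite{CL16}, includes both affine sources and pairs of independent sources. A Boolean function is a \emph{disperser} for these sources if it is constant on none of them. It is an \emph{$\eps$-extractor} if its output on each of them is within statistical distance $\eps$ of a uniform bit. The best previous answer to our question is due to Alrabiah, Goodman, Mosheiff, and Ribeiro.

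\setcounter{theorem}{-1}
\begin{theorem}[{\cite[Theorem 2]{AGMR}}]\label{thm:old}
For some constant $C$, if $n\geq k\geq Cd(n/\eps^2)^{1/\lfloor d/2\rfloor}$, then with high probability a random degree $d$ polynomial is an $\eps$-extractor for $(n,k)$-sumset sources.
\end{theorem}

In the other direction, for $d$ up to a small constant times $\log n$, every degree $d$ polynomial is constant on a sumset source of min-entropy $\Omega(dn^{1/(d-1)})$. One can take this source to be affine \cite{CT15}, or to be a pair of independent sources \cite{AGMR}.

\subsubsection*{Key questions}

The two exponents differ by a factor of almost two, and \cref{thm:old} is vacuous for cubics. The first open problem of \cite{AGMR} therefore asks:
\begin{center}
\emph{Where between $n^{1/(d-1)}$ and $n^{1/\lfloor d/2\rfloor}$ does the true threshold lie?}
\end{center}
For constant $d$, \cref{thm:old} also cannot go beyond polynomially small error. The second open problem of \cite{AGMR} asks the following, and singles out small linear min-entropy as an interesting first case.
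\begin{center}
\emph{Does a random constant-degree polynomial extract with exponentially small error?}
\end{center}

\subsection{Our results}

We settle the first question for every $d\geq3$, and make progress on the second for $d=3$.

\subsubsection{Low-degree polynomials extract at the optimal entropy}

Our main theorem shows that the lower bound is the truth.

\begin{theorem}[Extraction at the optimal entropy]\label{thm:main}
There is a constant $C$ such that the following holds for all integers $n\geq k\geq d\geq4$ and all $\eps\in(0,1)$. Suppose that
\[
\text{\emph{(a)}}\quad k\geq Cd\left(n^{\frac1{d-1}}+\eps^{-\frac8{d-3}}\right)
\qquad\text{or}\qquad
\text{\emph{(b)}}\quad k\geq Cd\left((n/\eps^2)^{\frac1{d-1}}+\eps^{-\frac4{d-3}}\right).
\]
Then, with probability at least $1-2^{-nk}$, a random degree $d$ polynomial $f:\F_2^n\to\F_2$ is an $\eps$-extractor for $(n,k)$-sumset sources.
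\end{theorem}

Three remarks are in order. First, part (a) gives error $n^{-1/24}$ at min-entropy $O(dn^{1/(d-1)})$ for every $d\geq4$. This matches the lower bound for dispersers up to a constant factor that does not depend on $d$. For quartics, the requirement drops from $n^{1/2}$ to $n^{1/3}$. Second, the same bound holds, and is tight, for two independent sources. Third, up to constants, part (b) is at least as good as \cref{thm:old} whenever the requirement there is at most $dn^{2/3}$. For errors so small that this fails, we claim no improvement.

\subsubsection{Cubic polynomials disperse, and extract with low error}

Every quadratic is constant on an affine subspace of dimension about $n/2$, so only $d=3$ remains. This case is borderline for our method and needs its own argument.

\begin{theorem}[Cubics disperse at the optimal entropy]\label{thm:cubic}
There is a constant $C$ such that for all integers $n\geq k\geq C\sqrt n$, with probability at least $1-2^{-nk}$, a random degree $3$ polynomial is a disperser for $(n,k)$-sumset sources.
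\end{theorem}

For a cubic $f$, the matrix $(f(x+y))_{x,y}$ has rank $O(n)$. This lets us turn dispersion into low-error extraction.

\begin{theorem}[Cubics extract with low error]\label{thm:lowerror}
There are constants $C$ and $c\in(0,1/2]$ such that the following holds. If $\ell\geq1$ and $n\geq k\geq C\ell^cn^{1-c}$, then with probability at least $1-2^{-n}$, a random degree $3$ polynomial is a $2^{-\ell}$-extractor for $(n,k)$-sumset sources.
\end{theorem}

Thus the error is $2^{-\Omega(n)}$ at any constant entropy rate, and $2^{-\Omega(\sqrt n)}$ at min-entropy $n^{1-c/2}$. By comparison, the low-error extractor of \cite{AGMR} has degree $4$, needs linear min-entropy, and handles only independent sources.

\paragraph{Linear ROBPs} It was observed in \cite{AGMR} that linear read-once branching programs compute all quadratics in constant width, but need width $2^{n-o(n)}$ for some quartics. The lower bound comes from feeding a sumset extractor into \cite[Theorem 1]{CL23}. Using \cref{thm:lowerror} instead shows that the jump already occurs at degree $3$.

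\paragraph{Related work} For small families of sources, random low-degree polynomials are well understood \cite{BHL12,CT15,GGHNY24,AGMR}. \emph{Explicit} low-error extractors have advanced rapidly this year. Li \cite{Li26} constructs two-source and sumset extractors with error $2^{-\Omega(n)}$ for every constant entropy rate; see also Lewko \cite{Lew26}. Li also reports unpublished work of Doron and Goodman, which gives explicit two-source extractors for min-entropy $n^{1-\alpha}$ with error $2^{-k^\alpha}$. We know that work only through Li's description, and our approximate duality bound (\cref{thm:duality}) may overlap with it. Our extractors are not explicit. What distinguishes \cref{thm:lowerror} is that it combines sumset sources, polynomially small entropy rate, and the least possible degree.

\subsubsection*{Organization}

\cref{sec:overview} outlines the proofs and \cref{sec:prelims} collects the results we import. \cref{sec:structure} develops our structural tools. \cref{thm:main,thm:cubic,thm:lowerror} are proved in \cref{sec:main,sec:cubic,sec:lowerror}, respectively, and \cref{sec:open} lists what remains open.

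\section{Overview of our techniques}\label{sec:overview}

\subsection{Low-degree polynomials extract at the optimal entropy}

We build on the strategy of \cite{AGMR}, which in turn is related to Mrazovi\'c's work on random functions \cite{Mra16}. One finds small subsets $A'\subseteq A$ and $B'\subseteq B$ that retain the bias and on whose sumset the values of $f$ are independent. One then takes a union bound over $A'$ and $B'$. For constant $d$, they have about $k^{d/2}$ points each. This gives $k^d$ independent bits at a cost of $n$ bits per point, which forces $k^{d/2}\gg n$.

We instead describe the \emph{span} of the sets first. (Sorting sets by dimension before a union bound is familiar from Green's work on random Cayley graphs \cite{Gre05}.) If both spans have dimension $r$, they cost $O(nr)$ bits, after which a point costs only $r$ bits. A large span is also useful, since it supplies $r$ linear forms from which to build polynomials. This raises the number of independent bits to about $r^2k^{d-2}$. As $r\geq k$, that pays for the spans once $k^{d-1}\gg n$.

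To find these bits, we sample $\Omega(r)$ points from each of several fibers of a random linear map. We need them to be linearly independent. This is not automatic, because a fiber is an exponentially small part of $A$, while we can only arrange that subspaces of dimension well below $r$ hold a polynomially small part of $A$. The key observation (\cref{lem:indep}) is that the weak guarantee improves itself. By Parseval's identity, random points are dependent with probability only $2^{-\Omega(k)}$, and this survives passing to a fiber.

The argument so far loses a factor $\eps^2$ in the Chernoff bound, which matters only when $r<k/\eps^2$. In that range points are cheap. We can then afford to oversample $A$ and use a tail bound in the style of \cite{BHL12}, whose exponent does not depend on $\eps$.

\subsection{Cubic polynomials disperse, and extract with low error}

For cubics, a point of $B$ costs $r$ bits and imposes at most $r$ constraints, so the union bound is a tie. We break it by counting witnesses: $B$ offers $2^{\Omega(k)}$ choices for each point. This works only if nearly all the constraints are independent, which we arrange by placing the points in a grid of fibers. The idea of specializing points to hyperplanes is reminiscent of the Horace method in polynomial interpolation \cite{AH95}.

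To get low error we use approximate duality, introduced for this purpose by Ben-Sasson and Ron-Zewi \cite{BR15}. With the polynomial Freiman--Ruzsa (PFR) theorem \cite{GGMT}, the bound of \cite{BLR12} loses $O(n/\log n)$ bits of entropy. We lose only $n^{1-\Omega(1)}$ bits, by proving that repeated convolution flattens a measure in all quotients at once. The flattening step follows the pattern of Bourgain and Gamburd \cite{BG08}, and the use of sums to bound bias goes back to Bourgain \cite{Bou05}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation} Logarithms are in base $2$. We write $\chi(x)=(-1)^{f(x)}$, and $\eval_j(x)$ for the vector of values at $x$ of all multilinear monomials of degree at most $j$. For integer $k$, a source of min-entropy $k$ is a mixture of uniform distributions on sets of size $2^k$. It therefore suffices to bound $\bias_{A,B}(f)$ when $|A|=|B|=2^k$. For a function on $\F_2^R$, norms and convolutions use counting measure.

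\begin{fact}[{\cite[Theorem 1.5]{KS05}, \cite[Lemma 1.4]{BHL12}}]\label{fact:KS}
If $|S|\geq2^m$, then $\eval_j(S)$ has rank at least $\binom{m}{\leq j}$.
\end{fact}

\begin{fact}[Hoeffding; Khintchine with symmetrization]\label{fact:conc}
Let $Z$ be the average of $J$ i.i.d.\ $\pm1$-valued variables. Then $\Pr[|Z-\E Z|\geq x]\leq2e^{-Jx^2/2}$, and $(\E|Z-\E Z|^r)^{1/r}\leq2\sqrt{r/J}$ for even $r$.
\end{fact}

The next fact combines the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV06} with the PFR theorem \cite{GGMT}. It is used only in \cref{sec:lowerror}.

\begin{fact}\label{fact:PFR}
There is a constant $C_1\geq1$ such that the following holds. If $J\geq2$ and $S\subseteq\F_2^R$ satisfies $\|1_S*1_S\|_2^2\geq|S|^3/J$, then some affine subspace $P$ has $|P|\leq|S|$ and $|S\cap P|\geq J^{-C_1}|S|$.
\end{fact}

\paragraph{Parameters} In \cref{sec:structure,sec:main,sec:cubic}, $C_0$ is a large absolute constant. The integers $d\geq3$, $K$, $k$, $n$ and the real number $\theta$ will always satisfy
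\begin{equation}\label{eq:standing}
K\geq C_0,\qquad C_0dK\leq k\leq n\leq K^d,\qquad K^{-d}\leq\theta\leq1.
\end{equation}
We put $\delta:=2^{-k/20}$, so that $\delta\leq K^{-10d}$.

\section{Every source splits into regular pieces}\label{sec:structure}

\subsection{Finding the right dimension}

\begin{definition}[Regular set]
Let $s\geq k/4$. A set $A\subseteq\F_2^n$ is \emph{$s$-regular} if $|A|\geq2^{k/2}$, $\dim\spn A\leq2^ds$, and $|A\cap W|\leq(\theta/n)|A|$ for every subspace $W$ of dimension at most $s$.
\end{definition}

\begin{lemma}\label{lem:regular}
Every set of size at least $2^{3k/4}$ has a subset that is $s$-regular for some $s$.
\end{lemma}
\begin{proof}
Start with the whole set $A$ and $s=n$. As long as some $W$ violates the last condition, replace $A$ by $A\cap W$ and $s$ by $\max(2^{-d}s,k/4)$. This preserves $\dim\spn A\leq2^ds$. After at most $1+(\log n)/d\leq1+\log K$ steps, we have stopped or reached $s=k/4$. These steps decrease $\log|A|$ by at most
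\[
(1+\log K)\log(n/\theta)\leq(1+\log K)\cdot2d\log K\leq k/4,
\]
so $|A|\geq2^{k/2}$ throughout. Once $s=k/4$ there is no violation, since $|W|\leq2^{-k/4}|A|\leq(\theta/n)|A|$.
\end{proof}

We will sample pairs of points as well as single points. The next definition covers both.

\begin{definition}[Spread set]
Let $h\in\{1,2\}$, and let $x$ be uniform on $S\subseteq(\F_2^n)^h$. We call $S$ \emph{$s$-spread} if, for every nonzero $\lambda\in\F_2^h$, the vector $\lambda\cdot x:=\sum_i\lambda_ix_i$ has min-entropy at least $k/4$ and lies in any given subspace of dimension at most $s$ with probability at most $1/n$.
\end{definition}

An $s$-regular set $B$ is $s$-spread. Moreover, every $S\subseteq B\times B$ of density at least $\theta$ is $(s-1)$-spread. Indeed, passing from $B\times B$ to $S$ multiplies probabilities by at most $1/\theta\leq2^{k/4}$, and $b+b'\in W$ implies $b\in\spn(W,b')$.

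\subsection{Sampling from the fibers of a random linear map}

We first show that the probability $1/n$ in the definition improves to an exponentially small one. The proof starts from a standard Fourier formula for the number of linear relations in a random sample; compare the random subset argument of Bateman and Katz \cite{BK12}.

\begin{lemma}[Self-improvement]\label{lem:indep}
For $j\in[T]$, let $S_j$ be $4j$-spread, and draw $x^{(j)}\in S_j$ uniformly and independently. The vectors making up $x^{(1)},\dots,x^{(T)}$ are linearly dependent with probability at most $p:=3n2^{-k/8}$.
\end{lemma}
\begin{proof}
Note that $4T<n$, as $S_T$ is $4T$-spread. Let $Z$ be the number of linear relations among the vectors, including the trivial one. Put $\varphi_j(\xi)=\sum_{\lambda\neq0}\E(-1)^{\langle\xi,\lambda\cdot x^{(j)}\rangle}$. For uniform $\xi\in\F_2^n$, orthogonality gives $\E Z=\E_\xi\prod_j(1+\varphi_j(\xi))$, and Parseval gives $(\E_\xi\varphi_j^2)^{1/2}\leq3\cdot2^{-k/8}$.

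By the same formula, $\E_\xi\prod_{i<j}(1+\varphi_i)^2$ is the expected number of relations in a sample from $S_1,S_1,\dots,S_{j-1},S_{j-1}$. Appending $x\in S_i$ to this sample multiplies the number of relations by the number of $\lambda$ for which $\lambda\cdot x$ lies in the span of the earlier vectors. That span has dimension at most $4i$, so the factor has conditional expectation at most $1+3/n$. Hence
\[
\E_\xi\prod_{i<j}(1+\varphi_i)^2\leq(1+3/n)^{2T}<9.
\]
Telescoping and Cauchy--Schwarz now give
\[
\Pr[Z>1]\leq\E Z-1=\sum_{j=1}^T\E_\xi\Big[\varphi_j\prod_{i<j}(1+\varphi_i)\Big]\leq9T2^{-k/8}\leq p.\qedhere
\]
\end{proof}

\begin{lemma}[Sampling from fibers]\label{lem:fiber}
Let $m\leq k/100$. For $j\in[T]$, let $S_j\subseteq(\F_2^n)^{h_j}$ be $8j$-spread, and fix any label $u_j\in(\F_2^m)^{h_j}$. Draw a uniformly random linear map $L:\F_2^n\to\F_2^m$. Then, independently for each $j$, draw $x^{(j)}$ uniformly from the fiber $F_j=\{x\in S_j:Lx=u_j\}$, where $L$ acts on each of the $h_j$ vectors. The draw is undefined if $F_j$ is empty. Then:
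\begin{enumerate}
\item the sample is $\delta$-close to uniform on $S_1\times\dots\times S_T$;
\item with probability at least $1-\delta$, the sample is defined and its vectors are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the law of the sample, and let $P_0$ be the uniform law on the product. Fix $\bar x\in\prod_jS_j$ whose vectors are linearly independent. Let $\pi_j(\bar x)$ be the fraction of $y\in S_j$ whose vectors are dependent modulo the span of $\bar x$.

The event $\mathcal E$ that $L$ sends $\bar x$ to its labels has probability $\prod_j2^{-mh_j}$. Given $\mathcal E$, each $y\in S_j$ not counted by $\pi_j$ lands in $F_j$ with probability $2^{-mh_j}$. Thus
\[
\E\big[|F_j|\bigm|\mathcal E\big]\leq|S_j|2^{-mh_j}\big(1+2^{2m}\pi_j(\bar x)\big).
\]
The function $1/(y_1\cdots y_T)$ is convex on the positive orthant, so Jensen's inequality yields
\[
P(\bar x)=\Pr[\mathcal E]\cdot\E\Big[\prod_j|F_j|^{-1}\Bigm|\mathcal E\Big]\geq P_0(\bar x)\Big(1-2^{2m}\sum_j\pi_j(\bar x)\Big).
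\]
\cref{lem:indep} applies to $S_1,\dots,S_T$, and also to this list with $S_j$ repeated in place. It shows that dependent $\bar x$ have $P_0$-mass at most $p$, and that $\sum P_0(\bar x)\pi_j(\bar x)\leq p$ over independent $\bar x$. Therefore
\[
\sum_{\bar x\text{ independent}}\min\{P(\bar x),P_0(\bar x)\}\geq1-p-2^{2m}Tp\geq1-3n^22^{k/50-k/8}\geq1-\delta,
\]
which proves both claims.
\end{proof}

Below we draw many more than $n$ points using a single map $L$. We apply \cref{lem:fiber} only to small subfamilies of these draws, and then take a union bound.

\section{Low-degree polynomials extract from sumset sources}\label{sec:main}

We now prove \cref{thm:main}. After adjusting $C$, we may assume $\eps\leq1/4$. Set
\[
K=\lfloor k/(C_0d)\rfloor,\qquad\theta=\eps^2/8,\qquad\Lambda=40\cdot2^d\geq640.
\]
Since $d-3\geq d/4$, taking $C$ large ensures \eqref{eq:standing}, as well as
\begin{align}
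K^{d-1}&\geq\Lambda^5n, & K^{d-3}&\geq\Lambda^5\eps^{-8} &&\text{under (a)},\label{eq:a}\\
K^{d-1}&\geq\Lambda^5n/\eps^2, & K^{d-3}&\geq\Lambda^5\eps^{-4} &&\text{under (b)}.\label{eq:b}
\end{align}

Suppose $f$ has bias greater than $\eps$ in absolute value on two sets of size $2^k$. By \cref{lem:regular}, we can partition each set into regular pieces and a remainder of density at most $2^{-k/4}$. By averaging, there are an $s_A$-regular piece $A$ and an $s_B$-regular piece $B$ with $|\bias_{A,B}(f)|>\eps/2$. By symmetry, let $s_A\leq s_B$. With $t_A=\lfloor s_A/20\rfloor$ and $t_B=\lfloor s_B/20\rfloor$, we have
\begin{equation}\label{eq:t}
K\leq k/160\leq t_A\leq t_B\leq n,\qquad\dim\spn A\leq\Lambda t_A,\qquad\dim\spn B\leq\Lambda t_B.
\end{equation}
Fix $(t_A,t_B)$, and call $f$ \emph{bad} if such pieces exist with these parameters. There are at most $n^2$ parameter pairs, so it suffices to prove that $\Pr[f\text{ is bad}]\leq2^{-2nk}$. Let $Q=\Lambda^2/\eps^2$. We distinguish two cases, according to whether $t_AK^{d-2}\geq Qn$.

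\subsection{Sources of large dimension}

\begin{lemma}\label{lem:large}
If $t_AK^{d-2}\geq Qn$, then $\Pr[f\text{ is bad}]\leq2^{-2nk}$.
\end{lemma}
\begin{proof}
Let $\rho=t_B/t_A$, and let $p\geq1$ be the least integer with $K^p\geq Q\rho$. Since $K^{d-2}\geq Qn/t_A\geq Q\rho$, we have $q:=d-2-p\geq0$. Minimality of $p$ and $K^{d-3}\geq Q^2$ give $K^q\geq Q/\rho$. Set $N_A=t_AK^p$, $N_B=t_BK^q$, and $N=N_AN_B$. Our choices imply
\begin{equation}\label{eq:costs}
nt_B\leq N/Q,\qquad t_AN_A\leq N/Q,\qquad t_BN_B\leq N/Q.
\end{equation}
A \emph{witness} is a list of $N_A$ points $a$ spanning dimension at most $\Lambda t_A$, and a list of $N_B$ points $b$ spanning dimension at most $\Lambda t_B$, such that the $N$ vectors $\eval_d(a+b)$ are linearly independent.

\emph{Every bad $f$ is biased on some witness.} Split the coordinates of $\F_2^{(d-2)K}$ into $d-2$ blocks of size $K$. For $\alpha\in[K]^p$, let $u_\alpha$ have a single one in each of the first $p$ blocks, at the positions $\alpha_1,\dots,\alpha_p$, and zeros elsewhere. Define $v_\beta$ for $\beta\in[K]^q$ in the same way on the last $q$ blocks. Draw a random linear map $L:\F_2^n\to\F_2^{(d-2)K}$. For each $\alpha$, draw a group of $t_A$ points from $A\cap L^{-1}(u_\alpha)$. For each $\beta$, draw a group of $t_B$ points from $B\cap L^{-1}(v_\beta)$.

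\cref{lem:fiber} applies to an $\alpha$-group followed by a $\beta$-group, since $8t_A\leq s_A$ and $16t_B\leq s_B$. So, except with probability $K^{d-2}\delta$, every such union of two groups is linearly independent. The lemma also shows that each $\chi(a+b)$ has expectation within $2\delta$ of $\bias_{A,B}(f)$, where undefined terms count as zero. As $(K^{d-2}+2)\delta<\eps/4$, there is an outcome in which all these unions are independent and the average of $\chi(a+b)$ exceeds $\eps/4$ in absolute value.

This outcome is a witness. To see this, take $a$ in group $\alpha$ and $b$ in group $\beta$. Let $\ell_a$ be a linear form that is $1$ at $a$ and $0$ at all other points of these two groups, and define $\ell_b$ likewise. Let $z$ be the product of the $d-2$ coordinates in the support of $u_\alpha+v_\beta$. The polynomial
\[
x\mapsto z(Lx)\,\ell_a(x)\,\ell_b(x)
\]
has degree at most $d$. It equals $1$ at $a+b$ and $0$ at the other $N-1$ sums.

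\emph{The union bound.} We specify a witness by two spanning lists and the coordinates of each point with respect to them. By \eqref{eq:costs}, this takes at most
\[
2n\Lambda t_B+\Lambda t_AN_A+\Lambda t_BN_B\leq4\Lambda N/Q\leq\eps^2N/64
\]
bits. On a fixed witness, the $N$ values of $f$ are independent and uniform. By \cref{fact:conc}, their bias exceeds $\eps/4$ in absolute value with probability at most $2\cdot2^{-\eps^2N/32}$. Hence $f$ is bad with probability at most $2\cdot2^{-\eps^2N/64}$. Finally, $\eps^2N/64\geq\Lambda^2nt_B/64\geq40nk$.
\end{proof}

Under (b), the hypothesis of \cref{lem:large} always holds, by \eqref{eq:b} and $t_A\geq K$. This proves part (b).

\subsection{Sources of small dimension}

For part (a), we need a short list of points on which few polynomials correlate with any given function. The next lemma adapts the moment argument of \cite{BHL12}. Let $\tau=\theta/2=\eps^2/16$, so that $K^{-2d}\leq\tau\leq2^{-8}$.

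\begin{lemma}\label{lem:points}
Let $1\leq i\leq d-1$ satisfy $K^i\geq dK$. There are a linear space $\cG$ of polynomials of degree at most $i$ on $\F_2^{20dK}$, and points $w_1,\dots,w_J$ with $2\tau^{-3}\leq J\leq2K^i\tau^{-3}$, such that for every $\phi\in\{\pm1\}^J$,
\[
\Pr_{g\in\cG}\Big[\frac1J\sum_{l=1}^J\phi_l(-1)^{g(w_l)}\geq\tau\Big]\leq2^{-K^i}.
\]
\end{lemma}
\begin{proof}
Let $m=10dK$. Let $\cG$ consist of the functions $g(x,y)=\langle y,G(x)\rangle$, where $x,y\in\F_2^m$ and $G$ is an $m$-tuple of polynomials of degree at most $i-1$. The mean of $(-1)^g$ is $\Pr_x[G(x)=0]$. Put $\sigma=\tau^{3/2}\geq2^{-3dK}$ and $R=K^{i-1}\leq\binom{dK}{\leq i-1}$.

By \cref{fact:KS}, a subspace of dimension less than $R$ contains $\eval_{i-1}(x)$ for fewer than $2^{dK}\leq\sigma2^{m-1}$ points $x$. So if the mean of $(-1)^g$ exceeds $\sigma$, then at least a $(\sigma/2)^R$ fraction of all $R$-tuples of points are zeros of $G$ with independent evaluation vectors. A random $G$ vanishes on a given such independent tuple with probability $2^{-mR}$. By Markov's inequality, the mean exceeds $\sigma$ with probability at most $(2^{1-m}/\sigma)^R\leq2^{-24K^i}$.

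Since $\log(1/\tau)\leq2dK\leq2K^i$, there is an even $r$ with $8K^i\leq r\log(1/\tau)\leq12K^i$. Take $J=\lceil r/\tau^3\rceil$, which lies in the stated range, and choose the $w_l$ independently and uniformly. \cref{fact:conc} gives
\[
\E_w\E_g\Big(\frac1J\sum_l(-1)^{g(w_l)}\Big)^r\leq(3\sigma)^r+2^{-24K^i}.
\]
Fix points for which the inner expectation obeys this bound. When we expand the $r$-th power, every term has expectation $0$ or $1$ over $g$, because $\cG$ is a linear space. Inserting the signs $\phi_l$ therefore cannot increase the moment. By Markov's inequality and $3\sqrt\tau\leq\tau^{1/4}$, the probability in the lemma is at most
\[
\tau^{r/4}+\tau^{-r}2^{-24K^i}\leq2^{-2K^i}+2^{-12K^i}\leq2^{-K^i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If \eqref{eq:a} holds and $t_AK^{d-2}<Qn$, then $\Pr[f\text{ is bad}]\leq2^{-2nk}$.
\end{lemma}
\begin{proof}
The hypotheses give $t_A\leq K/\eps^2$. Let $i$ be the least integer with $K^i\geq\Lambda^2t_B$. Then $K^i\geq dK$, and $1\leq i\leq d-1$ by \eqref{eq:a}. Take $\cG$ and $w_1,\dots,w_J$ from \cref{lem:points}, and set
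\[
q=d-1-i,\qquad N=K^qt_B,\qquad\Gamma=K^iN=K^{d-1}t_B.
\]
Minimality of $i$ gives $N\geq K^{d-2}/\Lambda^2$.

This time, a \emph{witness} consists of points $a_1,\dots,a_J$ spanning dimension at most $\Lambda t_A$, and pairs $(b_j,b_j')_{j\in[N]}$ whose entries span dimension at most $\Lambda t_B$. We require that for each $j\in[N]$ and $g\in\cG$, some polynomial $P_{j,g}$ of degree at most $d$ satisfies
\begin{equation}\label{eq:select}
P_{j,g}(a_l+b_e)+P_{j,g}(a_l+b_e')=1[e=j]\cdot g(w_l)\qquad\text{for all }l\in[J],\ e\in[N].
\end{equation}
We say that $f$ \emph{passes test $j$} if $\frac1J\sum_l\chi(a_l+b_j)\chi(a_l+b_j')\geq\tau$.

\emph{Every bad $f$ passes half the tests of some witness.} Let $\mu(b,b')=\E_{a\in A}\chi(a+b)\chi(a+b')$. By Cauchy--Schwarz, its average over $B\times B$ is at least $\eps^2/4=2\theta$. Hence $S=\{(b,b'):\mu(b,b')\geq\theta\}$ has density at least $\theta$, and so it is $(s_B-1)$-spread.

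Draw a random linear map $L=(L_1,L_2)$ into $\F_2^{20dK}\times\F_2^{qK}$. Draw $a_l$ from $A\cap L^{-1}(w_l,0)$. For $\beta\in[K]^q$, let $v_\beta\in\F_2^{qK}$ be as in the proof of \cref{lem:large}, and draw a group of $t_B$ pairs from
\[
\{(b,b')\in S:Lb=Lb'=(0,v_\beta)\}.
\]
By \cref{lem:fiber}, except with probability $(J+K^q)\delta<1/4$, all draws are defined and the $2t_B$ vectors in each group are linearly independent.

Any such outcome is a witness. Indeed, suppose pair $j$ is in group $\beta$. Choose a linear form $\ell_j$ that is $1$ at $b_j+b_j'$ and $0$ at $b_e+b_e'$ for the other pairs $e$ of that group. Let $z_\beta$ be the product of the $q$ coordinates in the support of $v_\beta$. Then
\[
P_{j,g}(x)=g(L_1x)\,z_\beta(L_2x)\,\ell_j(x)
\]
has degree at most $i+q+1=d$ and satisfies \eqref{eq:select}.

Now fix $j$, and let $Y_l=\chi(a_l+b_j)\chi(a_l+b_j')-\mu(b_j,b_j')$, or $Y_l=0$ if this is undefined. For $l\neq l'$, the triple $(a_l,a_{l'},(b_j,b'_j))$ is $\delta$-close to uniform on $A\times A\times S$, so $|\E Y_lY_{l'}|\leq8\delta$. Chebyshev's inequality gives
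\[
\Pr\Big[\Big|\frac1J\sum_lY_l\Big|>\tau\Big]\leq\frac{4/J+8\delta}{\tau^2}\leq\frac18.
\]
With probability at least $3/4$, this deviation occurs for at most half of the indices $j$. Since $\mu\geq2\tau$ on $S$, some outcome is a witness on which $f$ passes at least $N/2$ tests.

\emph{The union bound.} Fix a witness. We can sample $f$ as $f_0+\sum_jP_{j,g_j}$, where $f_0$ is a random degree $d$ polynomial and the $g_j\in\cG$ are uniform and independent. Given $f_0$, \eqref{eq:select} shows that test $j$ depends only on $g_j$. By \cref{lem:points}, it is passed with probability at most $2^{-K^i}$. So half the tests are passed with probability at most $2^{N-\Gamma/2}$.

A witness is specified by at most $2n\Lambda t_B+2\Lambda t_BN+\Lambda t_AJ$ bits. Each of these three terms is at most $\Gamma/16$. The first bound follows from \eqref{eq:a}, and the second from the choice of $i$. For the third, use $J\leq2K^i\tau^{-3}$ and
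\[
32\Lambda t_A\tau^{-3}\leq2^{17}\Lambda K\eps^{-8}\leq K^{d-2}/\Lambda^2\leq N.
\]
Also $N\leq\Gamma/16$. Thus $f$ is bad with probability at most $2^{-\Gamma/4}$, and $\Gamma\geq\Lambda^5nk/160$.
\end{proof}

Together, \cref{lem:large,lem:small} prove part (a), which completes the proof of \cref{thm:main}.

\section{Cubic polynomials disperse from sumset sources}\label{sec:cubic}

In this section $d=3$, $\theta=1$, and $K=\lceil\sqrt n\rceil$. The hypothesis of \cref{thm:cubic} implies \eqref{eq:standing} when $C$ is large.

We sample $f$ as the function computed by a uniformly random \emph{formal} polynomial $F\in\F_2[x_1,\dots,x_n]$ of degree at most $3$. Write $\partial_vF=\sum_iv_i\,\partial F/\partial x_i$. Given an $r$-dimensional subspace $V$, call a tuple $(b_1,\dots,b_N)$ \emph{good for $V$} if the linear functionals
\[
F\mapsto\partial_vF(b_j),\qquad v\in V,\ j\in[N],
\]
span a space of dimension at least $(r-3K)N$.

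\begin{lemma}\label{lem:grid}
Let $B$ be $s$-regular, and let $N=K^2t$ with $t=\lfloor s/(16K)\rfloor$. For every subspace $V$, at least $2^{kN/3-1}$ tuples in $B^N$ are good for $V$.
\end{lemma}
\begin{proof}
Note that $1\leq t\leq K$, because $k/4\leq s\leq n$. Draw a random linear map $L:\F_2^n\to\F_2^K\times\F_2^K$. For each cell $(\alpha,\beta)$ of a $K\times K$ grid, draw $t$ points from $B\cap L^{-1}(e_\alpha,e_\beta)$, where $e_\alpha$ is a standard basis vector. A row and a column together hold at most $s/8$ points. By \cref{lem:fiber}, with probability at least $1-K^2\delta$, every union of a row and a column is linearly independent.

The images under $L$ of distinct nonzero points are pairwise independent. By Chebyshev's inequality, all $K^2$ fibers have size at least $2^{k/3}$ except with probability at most $1/4$. We can therefore fix $L$ so that all fibers are this large and at least half of the possible samples have the independence property. This gives at least $2^{kN/3-1}$ tuples. We show that each of them is good.

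Let $V_0=V\cap\ker L$, which has dimension at least $r-2K$. Suppose that $y_1,\dots,y_N\in V_0$ satisfy
\begin{equation}\label{eq:relation}
\sum_j\partial_{y_j}F(b_j)=0\qquad\text{for all }F.
\end{equation}
Fix a point $b_j$, say in row $\alpha$. Let $z$ be coordinate $\alpha$ of the first half of $L$. It vanishes on $V_0$, and among the sampled points it equals $1$ exactly on row $\alpha$. Let $\ell'$ be a linear form that is $1$ at $b_j$ and $0$ on the rest of the row. Let $\ell$ be any linear form that vanishes on the whole row. For $F=z\ell\ell'$, the product rule reduces \eqref{eq:relation} to $\ell(y_j)=0$. Hence $y_j$ lies in the span of the row of $b_j$.

By the same argument, $y_j$ lies in the span of the column of $b_j$. The row and column are jointly independent, so $y_j$ lies in the span of the $t$ points in their common cell. The solutions of \eqref{eq:relation} in $V_0^N$ thus form a space of dimension at most $tN\leq KN$. The functionals therefore span dimension at least $(r-2K)N-KN$.
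\end{proof}

\begin{proof}[Proof of \cref{thm:cubic}]
Suppose $f$ is constant on the sumset of two sets of size $2^k$. By \cref{lem:regular}, it is constant on $A+B$ for some regular sets $A$ and $B$. Let their spans have dimensions $r_A\geq r_B$, and let $B$ be $s$-regular. The number $N$ from \cref{lem:grid} satisfies
\begin{equation}\label{eq:N}
N\geq Ks/32\geq K\max\{k/128,\ r_B/256\}.
\end{equation}
Put $r=r_A-1$ and $W=\spn B$. Choose $a_0,\dots,a_r\in A$ such that the vectors $v_i=a_0+a_i$, $i\in[r]$, are linearly independent, and let $V$ be their span. Every $b\in B$ satisfies
\begin{equation}\label{eq:constraint}
F(a_0+b+v_i)+F(a_0+b)=0\qquad\text{for all }i\in[r].
\end{equation}
By \cref{lem:grid}, at least $2^{kN/3-1}$ tuples in $W^N$ are good for $V$ and have all their entries satisfying \eqref{eq:constraint}.

We bound the probability of this last event for fixed data $(a_0,\dots,a_r,W,N)$ obeying \eqref{eq:N}. Since $F$ is cubic, the left side of \eqref{eq:constraint} equals $\partial_{v_i}F(b)+\lambda_i(b)$, where $\lambda_i$ is an affine function that depends linearly on $F$. The map $F\mapsto(\lambda_1,\dots,\lambda_r)$ has rank at most $r(n+1)$. A good tuple therefore imposes at least $(r-3K)N-r(n+1)$ independent linear conditions on $F$. There are $2^{r_BN}$ tuples in $W^N$. By Markov's inequality, the event has probability at most
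\[
2^{r_BN}\cdot2^{-(r-3K)N+r(n+1)}\cdot2^{1-kN/3}\leq2^{2nr_A-(r_A-r_B+k/4)N}.
\]
By \eqref{eq:N},
\[
(r_A-r_B+k/4)N\geq\frac{Kk(r_A-r_B)}{128}+\frac{Kkr_B}{1024}\geq\frac{Kkr_A}{1024}\geq20nr_A,
\]
where the last step uses $Kk\geq C_0n$. For each $r_A\geq k/2$ there are at most $n2^{2nr_A}$ choices of the data. Summing over all of them gives probability at most $2^{-nk}$.
\end{proof}

\section{Cubic polynomials extract with low error}\label{sec:lowerror}

\cref{thm:lowerror} follows from \cref{thm:cubic} and a general statement about matrices of low rank. The parameters in \eqref{eq:standing} play no role in this section.

\begin{theorem}[Approximate duality with a power saving]\label{thm:duality}
There are constants $C$ and $c\in(0,1/2]$ such that the following holds for all $R,\ell\geq1$. If $H:A\times B\to\F_2$ has rank at most $R$ over $\F_2$ and $|\E(-1)^H|\geq2^{-\ell}$, then $H$ is constant on some $A'\times B'$, where $A'\subseteq A$ and $B'\subseteq B$ each have density at least $2^{-C\ell^cR^{1-c}}$.
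\end{theorem}

\begin{proof}[Proof of \cref{thm:lowerror}]
By \cref{thm:cubic}, with probability at least $1-2^{-n}$, the cubic $f$ is a disperser for some min-entropy $k_0=O(\sqrt n)$. Each monomial of $f(a+b)$ has degree at most one in $a$ or at most one in $b$, so this matrix has rank at most $2n+2$. If $|\bias_{A,B}(f)|\geq2^{-\ell}$ with $|A|=|B|=2^k$, then \cref{thm:duality} makes $f$ constant on the sumset of two sets of size at least $2^{k-O(\ell^cn^{1-c})}\geq2^{k_0}$. This is a contradiction.
\end{proof}

\subsection{Convolution flattens diffuse measures}

Call a probability measure on $\F_2^R$ \emph{$(\kappa,D)$-diffuse} if every affine subspace of dimension at most $D$ has mass at most $2^{-\kappa}$. Convolving with any probability measure preserves this property. Let $\gamma=1/(8C_1+4)$, where $C_1$ is from \cref{fact:PFR}.

\begin{lemma}\label{lem:flatten}
Let $4/\gamma\leq\kappa\leq h$. If $\mu$ is $(\kappa,h+\kappa)$-diffuse and $\|\mu\|_\infty\leq2^{-h}$, then $\|\mu^{*4}\|_\infty\leq2^{-h-\gamma\kappa}$.
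\end{lemma}
\begin{proof}
Otherwise $\|\mu*\mu\|_2^2\geq\|\mu^{*4}\|_\infty>2^{-h-\gamma\kappa}$. Let $S=\{x:\mu(x)\geq2^{-h-2\gamma\kappa}\}$ and $\mu_1=\mu1_S$. Then $\|\mu-\mu_1\|_2^2\leq2^{-h-2\gamma\kappa}$, so Young's inequality gives
\[
\|\mu_1*\mu_1\|_2\geq\|\mu*\mu\|_2-2\|\mu-\mu_1\|_2\geq\tfrac12\cdot2^{-(h+\gamma\kappa)/2}.
\]
As $\mu_1\leq2^{-h}1_S$, we get $\|1_S*1_S\|_2^2\geq2^{3h-2\gamma\kappa}$. The left side is at most $|S|^3$, so $2^{h-\gamma\kappa}\leq|S|\leq2^{h+2\gamma\kappa}$. \cref{fact:PFR} with $J=2^{8\gamma\kappa}$ gives an affine subspace $P$ of dimension at most $h+\kappa$ with
\[
\mu(P)\geq2^{-h-2\gamma\kappa}\cdot2^{-8C_1\gamma\kappa}\cdot2^{h-\gamma\kappa}>2^{-\kappa}.
\]
This contradicts diffuseness.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $\beta=\gamma/100$. There are constants $a,C_2\geq1$ such that the following holds whenever $4/\gamma\leq\kappa\leq\beta R$. For some even $M\leq C_2(R/\kappa)^a$, every $(\kappa,0.9R)$-diffuse measure $\mu$ satisfies $\|\mu^{*M}\|_\infty\leq2^{-0.6R}$.
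\end{lemma}
\begin{proof}
Suppose $\mu$ is $(\kappa,D)$-diffuse, and let $V$ be a subspace of dimension at most $D-2\kappa$. The image of $\mu$ in $\F_2^R/V$ is $(\kappa,2\kappa)$-diffuse, so \cref{lem:flatten} applies to it with $h=\kappa$. Since $V$ was arbitrary, $\mu^{*4}$ is $((1+\gamma)\kappa,D-2\kappa)$-diffuse.

Repeat this until the first parameter reaches $\beta R$, which takes $O(\log(R/\kappa))$ steps. The second parameter drops by a geometric sum that is at most $4\beta R/\gamma<0.1R$. We obtain a $(\beta R,0.8R)$-diffuse measure. Now apply \cref{lem:flatten} repeatedly with $\kappa=\beta R$, starting from $h=\beta R$. Each application raises $h$ by $\gamma\beta R$, so $O(1)$ further steps reach $h\geq0.6R$. Each step multiplies $M$ by $4$.
\end{proof}

\subsection{From flattening to monochromatic rectangles}

\begin{proof}[Proof of \cref{thm:duality}]
At the cost of a constant factor, assume that $\ell\geq50$ and that $R$ is an integer. We induct on $R$. Write $H(u,v)=\langle x_u,y_v\rangle$ with $x_u,y_v\in\F_2^R$. Let $c=1/(2a)$ and $\kappa=C_3\ell^cR^{1-c}$, where $C_3$ is a large constant. If $\ell>R$ or $\kappa>\beta R$, keep only the rows with the most common $x_u$ and the columns with the most common $y_v$. This gives densities at least $2^{-R}$, which suffices for $C\geq C_3/\beta$. So assume $\ell\leq R$ and $\kappa\leq\beta R$.

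We first show that two $(\kappa,0.9R)$-diffuse measures $\mu,\nu$ have small bias. Let $b(\mu,\nu)=\E_{x\sim\mu,y\sim\nu}(-1)^{\langle x,y\rangle}$, and take $M$ from \cref{lem:iterate}. Applying Jensen's inequality twice, and then Cauchy--Schwarz and Parseval, gives
\[
|b(\mu,\nu)|^{M^2}\leq b(\mu^{*M},\nu^{*M})\leq\big(2^R\|\mu^{*M}\|_\infty\|\nu^{*M}\|_\infty\big)^{1/2}\leq2^{-0.1R}.
\]
Since $M^2\leq C_2^2C_3^{-2a}R/\ell$, we get $|b(\mu,\nu)|\leq2^{-4\ell}$ when $C_3$ is large.

Next, repeatedly remove from $A$ a set of rows that has density at least $2^{-\kappa-4\ell}$ in the original set and whose vectors $x_u$ lie in one affine subspace of dimension at most $0.9R$. When this is no longer possible, the remainder either has density at most $2^{-4\ell}$, or its vectors form a $(\kappa,0.9R)$-diffuse measure. Partition $B$ in the same way.

The rectangles that involve a small remainder, or two diffuse remainders, contribute at most $3\cdot2^{-4\ell}$ in absolute value to $\E(-1)^H$. Some other rectangle therefore has bias at least $2^{-\ell-1}$ in absolute value. Both of its sides have density at least $2^{-\kappa-4\ell}$. At least one side is a removed set, so $H$ has rank at most $0.9R+1\leq0.95R$ on this rectangle. By induction, it contains a monochromatic rectangle. The sides of that rectangle have density at least $2^{-\Delta}$ in $A$ and $B$, where
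\[
\Delta=\kappa+4\ell+C(\ell+1)^c(0.95R)^{1-c}\leq(C_3+4+0.99C)\,\ell^cR^{1-c}.
\]
Taking $C\geq100(C_3+4)$ completes the induction.
\end{proof}

\section{Open problems}\label{sec:open}

Several natural questions are not answered by our results.
\begin{itemize}
\item The conjecture of \cite{AGMR} that random degree $d$ polynomials extract with exponentially small error at min-entropy $O(dn^{O(1/d)})$ remains open. For constant $d\geq4$, our witnesses have polynomial size and detect only polynomially small bias.
\item For cubics, we reach min-entropy $O(\sqrt n)$ only for dispersion, and the constant $c$ in \cref{thm:lowerror} is tiny. Does \cref{thm:duality} hold with $c=1/2$? This would give extraction at min-entropy $O(\sqrt{n\log(1/\eps)})$. The work of Cohen and Zakharov on sets of moderate doubling \cite{CZ25} may be relevant.
\item Can one construct explicit constant-degree sumset dispersers that match \cref{thm:main,thm:cubic}?
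\end{itemize}

\end{document}
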